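\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Br}{Br}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\Z{{\mathbb Z}}
\def\CP{{\mathbb C\mathbb P}}
\def\Y{{\mathcal Y}}
\def\m{{\mathfrak m}}
\newcommand\sg[1]{\langle #1\rangle}

\begin{document}

\title[The Coxeter quotient for $\T\times\T$]
{The Coxeter quotient for $\T\times\T$ without braid monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\T$ be a complex torus of dimension one. Amram, Teicher and Vishne
attached a `Coxeter quotient' to the branch curve of a generic projection of
$\T\times\T$, and proved that it is a semidirect product of $S_{18}$ with a
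central extension of $\Z^{34}$ by $\Z$. Their proof starts from a presentation
with about $2000$ relations.

We give a direct proof. The group is read off from the total space of a
degeneration to nine quadrics, where all the relations come from three standard
singularities. It is then identified by means of one commutator identity and a
circle bundle.
\end{abstract}

\maketitle

\section{Overview}

Let $S$ be the branch curve of a generic projection $X\to\CP^2$ of degree $n$,
and let $\tilde\pi_1$ be the quotient of $\pi_1(\C^2-S)$ by the squares of the
meridians. Moishezon and Teicher \cite{MT} showed that the kernel of the
monodromy $\tilde\pi_1\to S_n$ is the fundamental group of the affine Galois
cover of $X$. When $X$ degenerates to a union of planes, $S$ tends to a doubled
line arrangement, so the standard generators come in pairs
$\Gamma_j,\Gamma_{j'}$. The \emph{Coxeter quotient} of \cite{ATV} is
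$$C=\pi_1(\C^2-S)\,/\,\sg{\Gamma_j^2=1,\ \Gamma_j=\Gamma_{j'}}.$$
We write $\psi\colon C\to S_n$ for the monodromy and $K_C$ for its kernel.

For $X=\T\times\T\subset\CP^8$, where $n=18$, this group was determined by
Amram, Teicher and Vishne \cite{ATV}. Their argument uses the braid monodromy of
the curve $S$, of degree $54$ \cite{AT1}, and the resulting presentation
\cite{AT2}. About $2000$ relations are reduced to $333$, another $43$ are
derived case by case, and finally the structure theorem of Rowen, Teicher and
Vishne for Coxeter covers of $S_n$ \cite{RTV} is applied. The sequel \cite{ATV2}
starts from the same presentation. Later Liedtke \cite{L1,L2} constructed, for
arbitrary surfaces, quotients of the fundamental group of the Galois cover of
the kind that appears below. This bounds such a group from below, but not from
above.

The proof given here uses none of these results. Its main point is that the
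relations $\Gamma_j=\Gamma_{j'}$ are precisely what one adds in passing from $X$
to the total space of a degeneration (Section~\ref{sec:total}). That space is
smooth, and its local groups are symmetric groups on at most four letters, or
$S_2\times S_2$ (Section~\ref{sec:local}). This yields relations for $C$ without
computing a braid (Section~\ref{sec:rel}). In Section~\ref{sec:str} the
relations give a normal form, and a Heisenberg manifold shows that the normal
form is unique. Apart from textbook facts, we quote three general theorems, each
stated where it is used: generic topological triviality, the product theorem of
Oka and Sakamoto, and the infinitesimal criterion for versality.

The degeneration is the first stage of the one in \cite{AT1}. The form of the
relations and the use of a spanning tree are taken from \cite{ATV,RTV}. The
result is \cite[Theorem 1.1]{ATV}:

\begin{theorem}\label{main}
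Let $X=\T\times\T$ and $n=18$. Let $H$ be the group with generators $x_i,y_i$
$(1\le i\le n)$ and a central generator $z$, subject to
$$[x_i,x_j]=[y_i,y_j]=[x_i,y_j]=1\quad(i\ne j),\qquad [x_i,y_i]=z.$$
Let $K$ be the kernel of the map $H\to\Z^2$ which sends $x_i,y_i,z$ to
$(1,0),(0,1),(0,0)$. Then $K_C\cong K$ and $C\cong S_n\ltimes K$, where $S_n$
permutes the indices. In particular $K_C$ is a central extension of $\Z^{34}$
by $\Z=\sg z$, and $\sg z$ is the center of $C$.
\end{theorem}

Throughout, $[g,h]=g^{-1}h^{-1}gh$, and we say that $g,h$ \emph{braid} if
$ghg=hgh$.

\section{The Coxeter quotient and the total space}\label{sec:total}

For $s\in\C^3$ let $E_s$ be the plane cubic
$$w_0w_1w_2=s_0w_0^3+s_1w_1^3+s_2w_2^3 .$$
For $t=(s,s')$ in a small polydisc $D\subset\C^6$ about $0$, put
$Y_t=E_s\times E_{s'}\subset\CP^8$. The total space $\Y$ of this family is a
connected manifold of dimension $8$. The fiber $Y=Y_0$ is a product of two
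triangles. It consists of nine quadrics, arranged as the squares of a $3\times3$
grid on a torus, with $18$ \emph{sides} and nine \emph{corners}. The corners are
the coordinate points of $\CP^8$.

A generic linear projection $f$ to $\CP^2$ gives a finite map
$$\Phi=(f,t)\colon\Y\to\CP^2\times D$$
of degree $18$. Let $\Delta$ be its branch hypersurface, and $B\subset\CP^2$ the
fiber of $\Delta$ over $t=0$. Thus $B$ consists of $18$ lines, which are the
images of the sides, and the nine branch conics of the quadrics. We choose the
line at infinity transversal to $B$.

\begin{lemma}\label{curve}
Every singular point of $B$ is a node, a point where a conic touches the image
of a side of its quadric, or the image of a corner. Exactly two components pass
through a point of the second kind, and only the four lines pass through a point
of the third kind.
\end{lemma}

\begin{proof}
The map $f$ is given by nine general vectors in $\C^3$, one for each corner. So
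three of the lines are concurrent only at the image of a corner. Let
$v_1,\dots,v_4$ be the vectors at the corners of a quadric, in cyclic order. Its
conic is the envelope of the lines joining $v_1+\lambda v_2$ to
$v_4+\lambda v_3$, and is inscribed in the quadrilateral. Replacing $v_i$ by
$\mu_iv_i$ moves none of the $18$ lines, and turns the conic into
$$(\mu[13]+[24])^2=4\mu[14][23],$$
where $[ij]=\det(\,\cdot\,,v_i,v_j)$ and $\mu=\mu_1\mu_3/\mu_2\mu_4$. These
conics have no common point, and their duals run through a pencil with four
simple base points. Hence for general $\mu$ the conic misses any given finite
set. By Bertini's theorem in the dual plane, it is also transversal to any given
smooth conic, and to any given line other than its four sides.

Among two or three quadrics, one has a corner not shared by the others, so that
its conic can be moved independently of theirs. The only exception is a full row
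or column. In that case multiply the three vectors along one border of the row
by $1,\epsilon,\epsilon^2$. As $\epsilon\to0$, each of the three conics tends to
a doubled diagonal, and these diagonals are not concurrent.
\end{proof}

We call the three kinds of points nodes, tangencies and corners. The local
degree of $\Phi$ at a point of $Y$ is the sum of the local degrees of $f$ on the
quadrics through it. So the ramification over a point of $B$ is as follows.
\begin{center}
\begin{tabular}{l|l}
point of $B$ & ramification points of $\Phi$ above it\\ \hline
smooth point & one, of degree $2$\\
node & two, of degree $2$\\
tangency & one, of degree $3$\\
corner & one, of degree $4$
\end{tabular}
\end{center}
Near a point of degree $2$ the cover has an equation $\xi^2=g$, and $dg\ne0$
because $\Y$ is smooth. The corresponding branch $g=0$ of $\Delta$ is therefore
smooth, and its tangent hyperplane is the image of $d\Phi$. On the plane $t=0$
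the function $g$ vanishes to order one along a conic. It vanishes to order two
along a line, since $Y$ has normal crossings there.

We now recall the generators of \cite[Section 1]{AT2}. The surface $X$ is a
fiber $Y_\tau$ with $\tau$ very close to $0$. We may take $\tau$ general, since
a small change of $\tau$ moves $S$ by an isotopy. Take a general line
$L\subset\C^2$ and a base point $o\in L-B$. Surround the $36$ points of
$L\cap B$ by small discs, joined to $o$ by disjoint tails. We take $D$ so small
that $\Delta$ meets each $L\times\{t\}$ only inside the discs. The disc of a
line contains two points of $S$, and their meridians form a pair
$\Gamma_j,\Gamma_{j'}$. Each of the two discs of a conic contains one point of
$S$, and these two meridians form a pair as well: the conic becomes a doubled
line when its quadric is degenerated further to two planes. These are the
$18+9$ pairs in the definition of $C$.

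Put $W=(\C^2\times D)-\Delta$, and let $U=\C^2-B$ be its fiber over $t=0$. The
contractible set $\{o\}\times D\subset W$ serves as a base point.

\begin{prop}\label{total}
The inclusion $\C^2-S\subset W$ identifies $C$ with the quotient of $\pi_1(W)$
by the squares of the meridians of $\Delta$. The image $A$ of $\pi_1(U)$ in $C$
is abelian, and is generated by one meridian $c_Q$ for the conic of each
quadric~$Q$.
\end{prop}

\begin{proof}
A morphism of complex varieties with irreducible target is a locally trivial
fibration over a dense Zariski open set \cite[Corollaire 5.1]{V}. So there is a
hypersurface $Z\not\ni\tau$ such that the part $W^\circ$ of $W$ over $D-Z$ is a
fiber bundle, with fiber $\C^2-S$ and with the section $o$. Therefore
$$\pi_1(W^\circ)=\pi_1(D-Z)\ltimes\pi_1(\C^2-S).$$
To obtain $\pi_1(W)$ we kill a meridian of each component of $W-W^\circ$. These
meridians can be chosen in the section, so this amounts to killing $\pi_1(D-Z)$.
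Thus $\pi_1(W)$ is the largest quotient of $\pi_1(\C^2-S)$ on which $\pi_1(D-Z)$
acts trivially.

Enlarge $Z$ so that the $54$ branch points on $L$ stay distinct over $D-Z$. They
never leave their discs, so the action on the generators is by powers of the
half-twists of the $18$ pairs that belong to lines. It becomes trivial once
$\Gamma_j=\Gamma_{j'}$ for these pairs. Conversely, these $18$ equalities hold
in $\pi_1(W)$: both loops are positive meridians near one smooth point of
$\Delta$, with the same tail. So $\pi_1(W)$ is obtained by imposing exactly
these equalities.

Let $C'$ be the quotient of $\pi_1(W)$ by the squares of the generators. Every
component of $\Delta$ meets $L\times\{\tau\}$, so all squares of meridians die
in $C'$. A meridian of a line in $U$ is such a square. Hence $\pi_1(U)\to C'$
factors through the fundamental group of the complement of the nine conics. If
affine curves of degrees $d_1,d_2$ meet in $d_1d_2$ distinct points, the group
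of the complement of their union is the direct product of the groups of their
complements \cite{OS}. Each conic contributes $\Z$, so we get $\Z^9$. In
particular any two meridians of one conic agree in $C'$. The remaining nine
equalities $\Gamma_j=\Gamma_{j'}$ thus hold automatically, and $C'=C$.
\end{proof}

\section{The local groups}\label{sec:local}

For $P\in B$ let $G_P$ be the fundamental group of the complement of $\Delta$ in
a small ball about $(P,0)$, divided by the squares of the meridians.

\begin{prop}\label{local}
The monodromy maps $G_P$ isomorphically onto $S_2$, $S_2\times S_2$, $S_3$ or
$S_4$, according as $P$ is a smooth point, a node, a tangency or a corner.
\end{prop}

We use the following criterion \cite[Chapter 6]{Lo}. Let $F(\xi,\lambda)=0$ be
$r$ holomorphic equations in $\xi\in(\C^r,0)$ with parameters $\lambda$, and
suppose that $F_0=F(\cdot,0)$ has an isolated zero at $0$. Let $T^1$ be the
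quotient of $(\mathcal O/(F_0))^r$ by the submodule generated by the vectors
$\partial F_0/\partial\xi_i$. If the vectors
$\partial F/\partial\lambda_k|_{\lambda=0}$ span $T^1$ over $\C$, then the
family is isomorphic to the product of the miniversal deformation of $F_0=0$
with an identity map.

\begin{proof}
The image of $G_P$ is generated by transpositions. Since $\Y$ is a manifold, its
orbits are the sets of sheets that come together at a point. So the image is the
stated group, and it suffices to bound the order of $G_P$. At a smooth point
this is clear.

\emph{Nodes.} Near the vertex $(1:0:0)$ of the triangle we have
\begin{equation}\label{vertex}
s_0=w_1w_2-s_1w_1^3-s_2w_2^3,
\end{equation}
and similarly near the other vertices. A side of $Y$ is the product of a vertex
of one triangle with a line of the other. By \eqref{vertex}, the tangent
hyperplane to its branch of $\Delta$ is $ds_i=0$ (or $ds'_i=0$), for the
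parameter attached to that vertex. Two sides with the same parameter meet at a
corner, so two lines through a node have different hyperplanes. The hyperplane
of a conic cuts the plane $t=0$ in the tangent line of the conic, so it also
differs from the other hyperplane at a node. Thus $\Delta$ has normal crossings,
and $G_P$ is generated by two commuting involutions.

\emph{Tangencies and corners.} Put $r=1$ for a tangency and $r=2$ for a corner,
and let $y$ be the ramification point. By \eqref{vertex}, $r$ of the parameters
are given near $y$ by functions $h=(h_1,\dots,h_r)$, while the remaining ones,
say $t'$, are part of a coordinate system on $\Y$. On the slice $t'=0$, of
dimension $r+2$, we have $h_k=\alpha_k\beta_k$, where the $2r$ functions
$\alpha_k,\beta_k$ are coordinates.

The map $f$ is unramified at $y$ on some quadric. Hence we can choose
coordinates $(\xi,f,t')$ on $\Y$, where $\xi\in\C^r$ is a coordinate system on
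the fiber $N$ of $(f,t')$ through $y$. In these coordinates $\Phi$ is the family
of equations
$$h(\xi,f,t')-\sigma=0$$
with parameters $(f,t',\sigma)$. The locus $\alpha_k=\beta_k=0$ in the slice is
a side if $r=1$, and a plane spanned by three corners if $r=2$. In both cases
$f$ is an immersion on it. Therefore, for each $k$, the functions
$\alpha_k,\beta_k$ generate the maximal ideal $\m$ of $N$ at $y$.

The special fiber has length $r+2$, and its equations lie in $\m^2$. For $r=1$
it is $\xi^3=0$. For $r=2$, length four forces the two quadratic parts to be
coprime. They then generate the ideal, and their pencil is spanned by two
squares, so the fiber is $\xi^2=\eta^2=0$. In both cases $\m^2T^1=0$.

The derivatives with respect to $\sigma$ give the constant vectors. Modulo
$\m^2$, the derivatives of $h$ with respect to $(\xi,f)$ span the same space as
those with respect to the $\alpha_k,\beta_k$, and this space is all of
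$(\m/\m^2)^r$. The derivatives with respect to $\xi$ vanish in $T^1$, so the
criterion applies. We may thus replace $\Phi$ by the miniversal family
$$\xi^3+a\xi+b=0,\qquad\text{or}\qquad \xi^2=a\eta+c,\quad \eta^2=b\xi+d.$$
These families are weighted homogeneous, so we may use the whole parameter space
in place of a ball.

For the cubic, the complement of the discriminant has the braid group $\Br_3$ as
its fundamental group, and $G_P=S_3$. In the second family (which was studied by
Kn\"orrer \cite{Kn}) we can eliminate $\eta$ where $a\neq0$, and obtain
$$\xi^4-2c\,\xi^2-a^2b\,\xi+(c^2-a^2d)=0.$$
So the part $a\ne0$ of the complement is the product of $\C^*$ with the space of
monic quartics whose roots are distinct and sum to zero. Its fundamental group
$\Z\times\Br_4$ surjects onto that of the whole complement. A small loop
$(\epsilon e^{i\theta},0,1,1)$ projects to a generator of $\Z$, and is
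contractible in the whole complement. Hence $\Br_4$ alone surjects. Its standard
generators go to meridians, so $G_P$ is a quotient of $S_4$.
\end{proof}

\section{Generators and relations for $C$}\label{sec:rel}

By the \emph{sheets} we now mean the $18$ points of $Y$ over $o$. Each quadric
$Q$ contains two of them, and $\psi(c_Q)$ exchanges these.

A path in $U$ from $o$ to a point near $P\in B$ defines a map $G_P\to C$. We
call its image a \emph{local subgroup} at $P$. By Proposition~\ref{local},
$\psi$ is injective on every local subgroup. The local subgroups at $P$ form one
orbit under conjugation by $A$.

At a smooth point of $B$ on a line $\ell$ we obtain in this way an $A$-orbit of
involutions. It is locally constant along $\ell-\operatorname{Sing}B$, which is
connected, so we denote it by $[\ell]$. It contains the generator $\Gamma_j$ of
$\ell$. A local subgroup at any point $P$ contains a member of $[\ell]$ for each
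line through $P$, and contains $c_Q$ for each conic through $P$.

Let $\ell$ be the image of the common side of $Q$ and $Q'$. Each member of
$[\ell]$ transposes a sheet of $Q$ with a sheet of $Q'$. The conic of any other
quadric $Q''$ crosses $\ell$ at a node, so $c_{Q''}$ commutes with a member of
$[\ell]$. As $A$ is abelian, it commutes with all of them. Consequently
\emph{$[\ell]$ has exactly four members, one over each transposition between $Q$
and $Q'$.}

Mark one sheet in each quadric, and let $u_\ell$ be the member of $[\ell]$ which
transposes two marked sheets. The elements $u_\ell$ and $c_Q$ generate $C$. We
regard them as the edges of a simple graph $T$ on the set of sheets. The
$u_\ell$ form a $3\times3$ grid on a torus, with one square \emph{face} for each
corner of $Y$, and a pendant edge $c_Q$ is attached to each vertex of the grid
(Figure~\ref{graph}).

\begin{figure}[ht]
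$$\xymatrix@R=20pt@C=28pt{
 & & & \\
(0,2)\ar@{=}[r]\ar@{=}[d]\ar[u]^{q_0} & (1,2)\ar@{=}[r]\ar@{-}[d]\ar[u]^{q_1}
 & (2,2)\ar@{-}[d]\ar[u]^{q_2}\ar[r]^-{p_2} & \\
(0,1)\ar@{=}[r]\ar@{=}[d] & (1,1)\ar@{=}[r]\ar@{-}[d]
 & (2,1)\ar@{-}[d]\ar[r]^-{p_1} & \\
(0,0)\ar@{=}[r] & (1,0)\ar@{=}[r] & (2,0)\ar[r]^-{p_0} & }$$
\caption{The graph $T$ without its nine pendant edges. The edge $p_b$ runs from
$(2,b)$ to $(0,b)$, and $q_a$ from $(a,2)$ to $(a,0)$.}\label{graph}
\end{figure}

\begin{theorem}\label{rels}
The edges of $T$ are involutions in $C$, and satisfy the following relations.
\begin{enumerate}
\item[(R1)] The four edges of a face satisfy every relation that holds among
their transpositions.
\item[(R2)] Disjoint edges commute.
\item[(R3)] Edges with a common vertex braid.
\item[(R4)] $[u,wvw]=1$ for distinct edges $u,v,w$ with a common vertex.
\end{enumerate}
\end{theorem}

\begin{proof}
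Suppose a local subgroup at $P$ moves at most one sheet of each quadric. After
conjugation by $A$ it moves only marked sheets, and then it contains $u_\ell$
for every line $\ell$ through $P$. At a corner this gives (R1). At the
intersection of two lines whose edges are disjoint, it gives (R2) for these
edges. The cases of (R2) that involve a pendant edge were proved above.

If $\ell$ comes from a side of $Q$, the tangency shows that $c_Q$ braids with a
member of $[\ell]$, and hence with all its $A$-conjugates. Together with (R1),
this proves (R3) except for edges that come from opposite sides of a quadric.

For the remaining relations, consider three edges $u,v,w$ with a common vertex.
It is enough to name them so that $w$ braids with $u$ and $v$, and $u$ commutes
with $wvw$. For then $u,w,wvw$ satisfy the Coxeter relations of $S_4$, so $\psi$
is injective on $\sg{u,v,w}$, and all instances of (R3) and (R4) for this triple
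follow.

Suppose first that $w=c_Q$, and that $u,v$ come from opposite sides of $Q$. The
two lines meet at a node. This gives commuting members of their orbits, with
disjoint transpositions. They join the two sheets of $Q$ to two different
neighbors of $Q$, so after conjugation by $A$ they are $u$ and $wvw$.

Every other triple contains two edges $v,w$ of one face. Here we argue as in
\cite[Corollary 4.5]{ATV}. By (R1), $wvw$ is a word in the other two edges of
that face, and these are disjoint from $u$.
\end{proof}

\section{The structure of $C$}\label{sec:str}

Let $\Lambda\subset\Z^n$ be the lattice of vectors whose coordinates sum to
zero. Recall that $S_n\ltimes\Lambda$ is the Coxeter group of type
$\tilde A_{n-1}$, on the generators $(1\,2),\dots,(n-1\;n)$ and
$(e_1-e_n)\cdot(1\,n)$. The next lemma is an elementary case of the theory of
\cite{RTV}.

\begin{lemma}\label{tree}
The edges of a spanning tree of $T$ generate a subgroup which $\psi$ identifies
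with $S_n$. For any other edge $u$, from $i$ to $j$, there is an
$S_n$-equivariant homomorphism $x\colon\Lambda\to C$ such that
$u=x(e_i-e_j)\,(i\,j)$.
\end{lemma}

\begin{proof}
We grow the tree from a single edge. Suppose that a subtree $T'$ with vertex set
$I$ generates a copy of $\Sym(I)$. Let $u\notin T'$ be an edge with at least one
end in $I$, and let $J$ be $I$ with the ends of $u$ removed. These ends are not
adjacent in $T'$. So $\Sym(J)$ is generated by the edges of $T'$ disjoint from
$u$, together with the elements $wvw$ where $v,w\in T'$ meet at an end of $u$.
By (R2) and (R4), $u$ centralizes $\Sym(J)$. By (R3) and conjugation, $u$ braids
with $(i\,k)$ for every end $i\in I$ of $u$ and every $k\in J$.

Number $I$ so that one end of $u$ comes first and the other, if it lies in $I$,
comes last. Then $u$ and the consecutive transpositions of $I$ satisfy the
Coxeter relations of type $A_{|I|}$ if one end lies in $I$, and of type
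$\tilde A_{|I|-1}$ if both do. The first case is the induction step, and the
second gives the last assertion.
\end{proof}

We fix the spanning tree $T_0$ made of the double edges of Figure~\ref{graph}
and the pendant edges, and regard $S_n$ as a subgroup of $C$. Applying the lemma
to $p_1$ and $q_1$ gives homomorphisms $x,y\colon\Lambda\to C$. Write
$x_{ij}=x(e_i-e_j)$ and $y_{ij}=y(e_i-e_j)$.

\begin{prop}\label{upper}
The commutator $\zeta=[x_{ij},y_{ik}]$ does not depend on the distinct indices
$i,j,k$, and is central. Every element of $C$ can be written as
\begin{equation}\label{normal}
x(\lambda)\,y(\mu)\,\zeta^m\sigma\qquad
(\lambda,\mu\in\Lambda,\ m\in\Z,\ \sigma\in S_n).
\end{equation}
\end{prop}

\begin{proof}
By (R1), opposite edges of a face are conjugate under the product of the other
two edges. The four faces visible in Figure~\ref{graph} thus show that all the
edges other than the $p_b$ and $q_a$ lie in $S_n$. Four more faces show that
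$p_0,p_2$ are $S_n$-conjugates of $p_1$, and $q_0,q_2$ of $q_1$, in a way that
respects the directions. So $p_b=x_{ij}(i\,j)$ if $p_b$ runs from $i$ to $j$,
and likewise for $q_a$ and $y$. Hence $C$ is generated by $S_n$, $x(\Lambda)$
and $y(\Lambda)$.

The edges $p_1$ and $q_1$ are disjoint, so they commute. Each of them also
commutes with the transposition of the other. Conjugating by $S_n$, we obtain
\begin{equation}\label{far}
[x_{ij},y_{kl}]=1\qquad\text{for distinct } i,j,k,l.
\end{equation}
Replacing $j$ by a fourth index $j'$ in $[x_{ij},y_{ik}]$ multiplies $x_{ij}$ on
the left by $x_{jj'}$, which commutes with $y_{ik}$. So the commutator does not
change. The same holds for $k$, and therefore $\zeta_i=[x_{ij},y_{ik}]$ depends
only on $i$.

One face remains. Give its vertices $(2,2),(0,2),(0,0),(2,0)$ the numbers
$1,2,3,4$. Its edges are
$$p_2=x_{12}(1\,2),\quad q_0=y_{23}(2\,3),\quad q_2=y_{14}(1\,4),\quad
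p_0=x_{43}(4\,3).$$
By (R1), $p_2q_0p_2^{-1}=q_2p_0q_2^{-1}$. After canceling $(1\,3)$ this reads
$x_{12}y_{13}x_{23}=y_{14}x_{13}y_{43}$, or
$$x_{12}y_{14}\cdot y_{43}x_{23}=y_{14}x_{12}\cdot x_{23}y_{43}.$$
This says that $[x_{12},y_{14}]=[x_{32},y_{34}]$, that is, $\zeta_1=\zeta_3$.
Conjugating by $S_n$, all the $\zeta_i$ are equal to one element $\zeta$, which
commutes with $S_n$. It commutes with $x_{kl}$ and $y_{kl}$ by \eqref{far},
since it can be written without the indices $k,l$. So $\zeta$ is central.

Modulo $\zeta$, the element $x_{ij}=x_{ji}^{-1}$ commutes with $y_{ik}$ and
$y_{jk}$ for all $k\ne i,j$, and these generate $y(\Lambda)$. This gives
\eqref{normal}.
\end{proof}

It remains to show that the expression \eqref{normal} is unique. For this we map
$C$ to $S_n\ltimes H$. The construction is a topological counterpart of
Liedtke's quotients; in the notation of \cite{L2}, $K$ is the group
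$\widetilde{\mathcal K}(\Z^2,n)$. Note that $H/\sg z=(\Z^2)^n$. If $h\in H$ and
$\sigma(1)=1$, let $\pi(h\sigma)\in\Z^2$ be the first component of $h$. This
value is unchanged when $h\sigma$ is conjugated by an element of $H$.

\begin{prop}\label{lower}
There is a homomorphism $\Theta\colon C\to S_n\ltimes H$ lifting $\psi$, such
that $\pi\circ\Theta$ maps the stabilizer of the first sheet onto $\Z^2$.
\end{prop}

\begin{proof}
Let $R=\R^2/\Z^2$. The triangle $E_0$ is a retract of a neighborhood in $\CP^2$,
and it has a map to a circle which is bijective on $\pi_1$. As $D$ is small,
this gives a continuous map $\rho\colon\Y\to R$ which is surjective on $\pi_1$.

The group $H$ consists of the integer points of the Heisenberg group
$H_\R=\R^n\times\R^n\times\R$, whose product is
$$(a,b,c)(a',b',c')=(a+a',\,b+b',\,c+c'+a\cdot b').$$
The manifold $M=H\backslash H_\R$ is an $S_n$-equivariant principal circle
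bundle over $R^n$. A permutation that fixes a point of $R^n$ acts trivially on
the fiber above it, as one sees by taking the entries of $a,b$ in $[0,1)$. Hence
$M$ is the pull-back of the circle bundle $M/S_n\to R^n/S_n$.

Applying $\rho$ to the fibers of $\Phi$, counted with multiplicities, defines a
continuous map $\C^2\times D\to R^n/S_n$. Since $\C^2\times D$ is contractible,
this map lifts to $M/S_n$. Let $\widehat W\to W$ be the $S_n$-cover whose points
are the orderings of the fibers of $\Phi$. The lift gives an equivariant map
$\widehat W\to M$. The lifts of the two $S_n$-actions to the universal covers
form the groups $\pi_1(W)$ and $S_n\ltimes H$, so we obtain a homomorphism
$\Theta\colon\pi_1(W)\to S_n\ltimes H$ over $S_n$.

The square of a small meridian of $\Delta$ lifts to a loop in $\widehat W$. The
image of this loop in $M$ is small, because the map to $M/S_n$ is continuous
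across $\Delta$. It is therefore contractible, and by Proposition~\ref{total},
$\Theta$ factors through $C$.

Finally, the stabilizer of the first sheet in $\pi_1(W)$ is
$\pi_1(\Phi^{-1}W)$, and on it $\pi\circ\Theta=\rho_*$. This group surjects onto
$\pi_1(\Y)$, since $\Phi^{-1}W$ is the complement of a hypersurface in the
manifold $\Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $g=(a,b)\in\Z^2$ put $g_i=x_i^ay_i^b\in H$. Every involution in
$S_n\ltimes H$ over $(i\,j)$ has the form
$$g_i\,(i\,j)\,g_i^{-1}=g_ig_j^{-1}(i\,j).$$
This is clear modulo $z$, and two involutions cannot differ by a nonzero power
of $z$. It applies to the image under $\Theta$ of every edge. Conjugation by
$g_i^{-1}$ turns this involution into $(i\,j)$, and does not affect those over
transpositions that fix $i$. Working outward from a root of $T_0$, we may
therefore conjugate $\Theta$ by an element of $H$ so that it is the identity on
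$S_n$.

The images of $p_1$ and $q_1$ now provide $g,h\in\Z^2$ such that
$$\Theta(x_{ij})=g_ig_j^{-1},\qquad\Theta(y_{ij})=h_ih_j^{-1}
\qquad\text{for all } i\ne j.$$
By Proposition~\ref{upper}, all the values of $\pi\circ\Theta$ lie in the
subgroup generated by $g$ and $h$. By Proposition~\ref{lower}, $g,h$ is then a
basis of $\Z^2$. So $x_i\mapsto g_i$, $y_i\mapsto h_i$, $z\mapsto z^{\det(g,h)}$
is an $S_n$-equivariant automorphism of $H$. Composing with its inverse, we may
assume that $\Theta(x_{ij})=x_ix_j^{-1}$ and $\Theta(y_{ij})=y_iy_j^{-1}$. Then
$\Theta(\zeta)=z$, and $\Theta$ sends the element \eqref{normal} to
$$\prod_i x_i^{\lambda_i}\,\prod_i y_i^{\mu_i}\;z^m\sigma .$$
Each element of $S_n\ltimes K$ has exactly one expression of this form. Hence
$\Theta$ is an isomorphism of $C$ onto $S_n\ltimes K$, and it carries $K_C$ to
$K$.

We have $K/\sg z=\Lambda\oplus\Lambda\cong\Z^{34}$. A central element of $C$
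lies in $K$, and its image in $\Lambda\oplus\Lambda$ is $S_n$-invariant, hence
zero. So the center is $\sg z$.
\end{proof}

We end with a remark on the relations. The proofs of Lemma~\ref{tree} and
Proposition~\ref{upper} use nothing about $C$ except that it is generated by
involutions satisfying (R1)--(R4). The normal form \eqref{normal} therefore
holds in the abstract group so defined, and this group maps isomorphically onto
$C$. Thus Theorem~\ref{rels} is in fact a presentation of $C$, although we never
had to check that the list of relations was complete.

\end{document}
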